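\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Einf}{\mathcal{E}_{\infty}}
\newcommand{\Sinf}{\mathcal{S}_{\infty}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title[Moving one block makes CBERs smooth]{Moving one block makes CBERs smooth on Carlson-Simpson cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Einf$ be the space of partitions of $\N$ into infinitely many blocks. Panagiotopoulos and Wang proved that every countable Borel equivalence relation on $\Einf$ restricts to equality on the coarsenings of $B$, for a Ramsey conull set of partitions $B$. We give a short proof of this theorem. Their traciality lemma, probabilistic estimates and fusion constructions are replaced by a diagonal step, in which a two-coloring decides where a single block is placed.
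\end{abstract}

\maketitle

\section{Introduction}

Descriptive set theory compares classification problems by means of Borel reducibility. For equivalence relations $E$ and $F$ on Polish spaces $X$ and $Y$, a {\bf Borel reduction} of $E$ to $F$ is a Borel map $g\colon X\to Y$ satisfying $x\,E\,x'\iff g(x)\,F\,g(x')$. It is natural to ask how much of the complexity of $E$ survives when $X$ is replaced by a large subset. This note concerns a situation in which none of it does.

\subsection{Countable Borel equivalence relations}
A {\bf CBER} is a Borel equivalence relation with countable classes. It is {\bf smooth} if it Borel reduces to equality on $2^{\N}$, and {\bf hyperfinite} if it Borel reduces to eventual equality on $2^{\N}$. Every CBER is hyperfinite on a comeager set; see \cite[Theorem 6.2]{HK}. Kanovei, Sabok and Zapletal \cite{KSZ} study such phenomena for general $\sigma$-ideals. In their language, a $\sigma$-ideal $\mathcal{I}$ {\bf canonizes $E$ to equality} if each Borel set outside $\mathcal{I}$ has a Borel subset outside $\mathcal{I}$ on which $E$ is smooth.

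\subsection{Ideals from Ramsey theory}
Each topological Ramsey space carries a $\sigma$-ideal of Ramsey null sets \cite{To}. For the space of infinite subsets of $\N$, work of Soare \cite{So} and Mathias \cite{Ma} shows that every CBER is hyperfinite on some cube, and Bursics and Vidny\'anszky \cite{BV} extended this to all topological Ramsey spaces. Smoothness cannot be expected in that generality, as equality modulo finite sets shows. It can be achieved for strong subtrees of the binary tree \cite[Theorem 8.1]{KSZ} and for partitions of $\N$ into a fixed finite number of blocks \cite{Do}, even for analytic equivalence relations.

Panagiotopoulos and Wang \cite{PW} treated the Carlson-Simpson space $\Einf$ of infinite partitions, where $A\leq B$ means that $A$ is a coarsening of $B$. They showed that some Borel equivalence relation with uncountable classes is non-smooth on every cube of $\Einf$, and that this never happens for CBERs.

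\subsection{Main result}
We give a new proof of the latter theorem in its full form. The definitions are recalled in Section \ref{S:Background}.

\begin{theorem}[Panagiotopoulos-Wang {\cite[Theorem 1.2]{PW}}]\label{T:Main}
For each CBER $E$ on $\Einf$ there is a Ramsey conull set $\mathcal{D}\subseteq\Einf$ such that, whenever $B\in\mathcal{D}$ and $A,A'\leq B$,
\[A\;E\;A'\iff A=A'.\]
Consequently, the ideal of Ramsey null sets canonizes $E$ to equality.
\end{theorem}

As in \cite{PW}, the task is to find, for a given Borel map $f$, many partitions $B$ such that $A,f(A)\leq B$ implies $f(A)\leq A$. The original proof, which is the only one we know of, has three parts. A fusion argument makes $f$ ``tracial'', so that suitable initial segments of $A$ determine those of $f(A)$. A finite version of the problem is then solved by counting equipartitions, with the help of entropy bounds. A second fusion assembles the finite solutions.

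We need none of these three parts. Suppose that $A$ puts two numbers $p$ and $q$ in the same block, and that we want $f(A)$ to do so too. Set aside a spare block $Z$. Such an $A$ cannot detect whether $B$ attaches $Z$ to $p$ or to $q$. We may therefore \emph{first} use the Carlson-Simpson theorem to settle whether $f(A)$ puts $Z$ together with $p$, and \emph{then} choose the position of $Z$ in $B$. If the answer is yes, we attach $Z$ to $q$, and $f(A)\leq B$ forces $f(A)$ to put $p$ together with $q$. If the answer is no, we attach $Z$ to $p$, and $f(A)\leq B$ becomes impossible.

This is carried out in Section \ref{S:Diagonal}, and Theorem \ref{T:Main} is deduced in Section \ref{S:Main}. We quote only the theorems of Carlson-Simpson and Lusin-Novikov, on which the original proof also rests. Section \ref{S:Trees}, which is not needed for Theorem \ref{T:Main}, shows that the same step works for strong subtrees.

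\section{Acknowledgments}

The statement of Lemma \ref{L:Main}, and the way Theorem \ref{T:Main} follows from it, are due to Panagiotopoulos and Wang \cite[Section 7]{PW}. Their counting argument also exploits the fact that a coarsening of $B$ forgets how its blocks are split in $B$. Treating finitely many cubes one after another is a standard device, applied to CBERs in both \cite{PW} and \cite{BV}. The splitting of $C$ in the proof of Lemma \ref{L:Diagonal} is the usual amalgamation for $\Einf$ (Axiom A.3 in \cite{To}). Our contribution is to use the freedom in this splitting to diagonalize against $f$.

\section{Background}\label{S:Background}

We write $m=\{0,\ldots,m-1\}$. The members of $\Einf$ are the equivalence relations on $\N$ with infinitely many classes, which we call {\bf blocks}. An equivalence relation {\bf joins} $p$ and $q$ if they lie in the same block. Thus $A\leq B$ says that $A$ joins every pair that $B$ joins. The word ``Borel'' refers to the Polish topology that $\Einf$ inherits from $2^{\N\times\N}$.

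For $m\in\N$ and $B\in\Einf$, define the {\bf cube}
\[[m,B]:=\{A\in\Einf\colon A\leq B \text{ and } A\res m=B\res m\}.\]
Note that $C\in[m,B]$ implies $[m,C]\subseteq[m,B]$. These cubes are the usual basic sets of the Ellentuck topology. Indeed, if exactly $n+1$ blocks of $B$ meet $m$, then $[m,B]$ consists of the coarsenings of $B$ that keep those blocks apart, which is the set denoted by $[r_n(B),B]$ in \cite{To,PW}.

\begin{definition}\label{D:Null}
A set $\mathcal{X}\subseteq\Einf$ is {\bf Ramsey null} if for all $m$ and $D$ there is $B\in[m,D]$ with $[m,B]\cap\mathcal{X}=\emptyset$. Its complement is then called {\bf Ramsey conull}.
\end{definition}

We use the following two parts of the dual Ellentuck theorem of \cite{CS}; see also \cite[Section 5.6]{To}.

\begin{theorem}[Carlson-Simpson]\label{T:CS}
\leavevmode
\begin{enumerate}
\item If $\mathcal{X}\subseteq\Einf$ is Borel, then for all $m$ and $D$ there is $C\in[m,D]$ such that $[m,C]$ is contained in $\mathcal{X}$ or disjoint from $\mathcal{X}$.
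\item A countable union of Ramsey null sets is Ramsey null.
\end{enumerate}
\end{theorem}

We also use a standard case of the Lusin-Novikov theorem \cite[Theorem 18.10]{Ke}.

\begin{theorem}[Lusin-Novikov]\label{T:LN}
A CBER on a Polish space $X$ is the union of the graphs of countably many Borel maps $X\to X$.
\end{theorem}

\section{A diagonalization lemma}\label{S:Diagonal}

The following lemma is the core of the proof.

\begin{lemma}\label{L:Diagonal}
Let $f\colon\Einf\to\Einf$ be Borel, and let $t$ be an equivalence relation on $m$ that joins $p$ and $q$. For every $D\in\Einf$ there is $B\in[m,D]$ such that, for all $A\leq B$,
\begin{equation}\label{Eq:Star}
A\res m=t \ \text{ and }\ f(A)\leq B\quad\implies\quad f(A)\text{ joins $p$ and $q$}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $t$ is a coarsening of $D\res m$. Otherwise no $A\leq D$ has $A\res m=t$, and $B=D$ works. Call a block of $D$ \emph{low} if it meets $m$, and \emph{high} otherwise. Fix a high block $Z$ and a point $z\in Z$.

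Form $D'\leq D$ by merging the low blocks as prescribed by $t$, and then adding $Z$ to the block that contains $p$ and $q$. Only finitely many blocks are affected, so $D'\in\Einf$, and $D'\res m=t$. The set of all $A$ such that $f(A)$ joins $z$ and $p$ is Borel. By Theorem \ref{T:CS}(1), there is $C\in[m,D']$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $f(A)$ joins $z$ and $p$ for every $A\in[m,C]$;
\item[(b)] $f(A)$ joins $z$ and $p$ for no $A\in[m,C]$.
\end{enumerate}

We obtain $B$ by splitting $C$. The $C$-blocks disjoint from $m$ are left unchanged. Any other $C$-block is a union of $D$-blocks, at least one of which is low. We split it into pieces, one for each of its low $D$-blocks, by attaching each of its high $D$-blocks to one of the low ones. The attachments are arbitrary, with one exception:
\begin{center}
\emph{$Z$ is attached to the $D$-block of $q$ in case} (a), \emph{and to the $D$-block of $p$ in case} (b).
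\end{center}
This is allowed because $z$, $p$ and $q$ lie in the same $C$-block. Since $B$ refines $C$, it has infinitely many blocks. Since $B\leq D$ and $B$ keeps the low blocks apart, $B\in[m,D]$.

Now let $A\leq B$ satisfy $A\res m=t$ and $f(A)\leq B$. Whenever a $C$-block was split, all of its pieces meet $m$. As $A\res m=t=C\res m$, these pieces lie in a single $A$-block. Hence $A\in[m,C]$.

In case (b), $B$ joins $z$ and $p$, and therefore so does $f(A)$, contradicting (b). So we are in case (a). Then $f(A)$ joins $z$ and $p$ by (a), and it joins $z$ and $q$ because $B$ does. Thus $f(A)$ joins $p$ and $q$.
\end{proof}

\section{The Ramsey null ideal of $\Einf$ canonizes CBERs to equality}\label{S:Main}

Theorem \ref{T:Main} reduces to a statement about a single map, which is \cite[Lemma 7.2]{PW}. We give the reduction first and then derive the statement from Lemma \ref{L:Diagonal}.

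\begin{lemma}\label{L:Main}
For each Borel map $f\colon\Einf\to\Einf$, the set
\[\mathcal{D}(f):=\{B\in\Einf\colon f(A)\leq A\text{ whenever }A\leq B\text{ and }f(A)\leq B\}\]
is Ramsey conull.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:Main}]
By Theorem \ref{T:LN}, $E$ is the union of the graphs of Borel maps $f_0,f_1,\ldots$. The set $\mathcal{D}:=\bigcap_i\mathcal{D}(f_i)$ is Ramsey conull by Lemma \ref{L:Main} and Theorem \ref{T:CS}(2). Let $B\in\mathcal{D}$, and let $A,A'\leq B$ be $E$-equivalent. Then $A'=f_i(A)$ for some $i$, so $A'\leq A$. By symmetry $A\leq A'$, and so $A=A'$.

For the last assertion, let $\mathcal{X}$ be Borel and not Ramsey null. By Theorem \ref{T:CS}(1), $\mathcal{X}$ contains a cube $[m,C]$. Choose $B\in[m,C]\cap\mathcal{D}$. Then $[m,B]$ is a closed subset of $\mathcal{X}$ which is not Ramsey null, and on which $E$ is equality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Main}]
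Let $\mathcal{D}_n$ be the set of all $B$ such that, whenever $A,f(A)\leq B$, every pair $p,q<n$ joined by $A$ is joined by $f(A)$. Then $\mathcal{D}(f)=\bigcap_n\mathcal{D}_n$. By Theorem \ref{T:CS}(2), it suffices to show that each $\mathcal{D}_n$ is Ramsey conull.

Fix a cube $[m,D]$ and put $k:=\max(m,n)$. There are finitely many triples $(t,p,q)$ in which $t$ is an equivalence relation on $k$ that joins $p$ and $q$. Starting from $D$, apply Lemma \ref{L:Diagonal}, with $k$ in place of $m$, to these triples one after another, each time to the partition produced by the previous step. We end with some $B\in[k,D]\subseteq[m,D]$. The property that \eqref{Eq:Star} holds for all $A\leq B$ passes from a partition to its coarsenings. Hence every coarsening of $B$ has this property for all the triples at once. Taking $t=A\res k$, we conclude that $[m,B]\subseteq\mathcal{D}_n$.
\end{proof}

\section{The same step works for strong subtrees}\label{S:Trees}

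The method of \cite{PW} also recovers the case of CBERs in \cite[Theorem 8.1]{KSZ}. We close by checking that ours does too.

We identify a strong subtree of $2^{<\N}$ with its downward closure. So $\Sinf$ consists of the nonempty trees $A\subseteq 2^{<\N}$ without terminal nodes such that on each level either all nodes of $A$ split or none do, and infinitely many levels are splitting. It is ordered by inclusion, and its cubes are
\[[m,B]:=\{A\in\Sinf\colon A\subseteq B\text{ and }A\cap 2^m=B\cap 2^m\},\]
where $2^m$ is the set of nodes of length $m$. Ramsey null sets are as in Definition \ref{D:Null}. By Milliken's theorem, Theorem \ref{T:CS} holds with $\Sinf$ in place of $\Einf$; see \cite{Mi} and \cite[Chapter 6]{To}.

\begin{theorem}[\cite{KSZ}; see {\cite[Theorem 8.1]{PW}}]\label{T:Trees}
For each CBER $E$ on $\Sinf$ there is a Ramsey conull set of trees $B$ such that $E$ is equality on $\{A\in\Sinf\colon A\subseteq B\}$.
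\end{theorem}

\begin{lemma}\label{L:Trees}
Let $f\colon\Sinf\to\Sinf$ be Borel, let $t\subseteq 2^m$, and let $p\in 2^m\setminus t$. For every $D\in\Sinf$ there is $B\in[m,D]$ such that $p\notin f(A)$ whenever $A,f(A)\subseteq B$ and $A\cap 2^m=t$.
\end{lemma}

\begin{proof}
We may assume that $p\in D$ and that some $T\subseteq D$ in $\Sinf$ has $T\cap2^m=t$, since otherwise $B=D$ works. Let $k\geq m$ be least such that $T$ splits on level $k$, and let $D'$ consist of those $u\in T$ with $|u|\leq k$ or $u(k)=0$. As $D$ also splits on level $k$, there are distinct $z,z'\in D\cap2^{k+1}$ extending $p$. By Milliken's theorem there is $C\in[m,D']$ such that either (a) $z\in f(A)$ for every $A\in[m,C]$, or (b) $z\in f(A)$ for no $A\in[m,C]$.

Let $L$ be the set of splitting levels of $C$ that are at least $m$. These are splitting levels of $D$, and they all exceed $k$. Form $B\in[m,D]$ by adding to $C$, for each $u\in(D\cap2^m)\setminus t$, a subtree of $D$ through $u$ that lies in $\Sinf$ and has $L$ as its set of splitting levels. The subtree through $p$ has a single node of length $k+1$. We choose this node to be $z'$ in case (a) and $z$ in case (b).

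Suppose that $A,f(A)\subseteq B$ and $A\cap2^m=t$. Then $A\in[m,C]$. Case (a) is impossible, since there $z\notin B$. In case (b), $z\notin f(A)$, while $z$ is the only extension of $p$ in $B\cap 2^{k+1}$. Hence $p\notin f(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Trees}]
Fix a Borel map $f$ and $n\in\N$. Given a cube $[m,D]$, apply Lemma \ref{L:Trees} successively to all pairs $(t,p)$ on level $\max(m,n)$. As in the proof of Lemma \ref{L:Main}, this shows that, for a Ramsey conull set of $B$, the inclusions $A,f(A)\subseteq B$ imply $f(A)\cap2^n\subseteq A$. Intersect these sets over all $n$ and over the maps given by Theorem \ref{T:LN}. For $B$ in the intersection, any two $E$-equivalent trees $A,A'\subseteq B$ contain each other.
\end{proof}

\end{document}
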